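\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\RP}{\mathbb{R}P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Fib}{Fib}

\begin{document}

\title{A $36$-Vertex Triangulation of $\mathbb{R}P^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We triangulate the $6$-dimensional real projective space with $36$ vertices; the previous record was $44$. The vertices correspond to $36$ lines in $\R^7$ permuted by $\mathrm{P\Gamma L}(2,8)$. Adding one line and perturbing gives a centrally symmetric simplicial $7$-polytope with $74$ vertices whose boundary has antipodal quotient $\RP^6$. We also obtain triangulations of $\RP^7$ and $\RP^8$ with $65$ and $103$ vertices, in place of $87$ and $142$. All constructions can be checked by hand.
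\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Introduction}
Let $N_d$ be the least number of vertices of a simplicial complex homeomorphic to $\RP^d$. The classical lower bound is due to Arnoux and Marin \cite{AM}.

\begin{proposition}[Arnoux--Marin, 1991]
For $d\ge 3$ one has $N_d\ge\binom{d+2}{2}+1$.
\end{proposition}

On the constructive side, K\"uhnel \cite{Ku} showed $N_d\le 2^{d+1}-1$. Venturello and Zheng \cite{VZ} found triangulations whose sizes grow like the Fibonacci numbers, with $53$, $87$, $142$ and $231$ vertices for $d=6,7,8,9$. For large $d$, Adiprasito, Avvakumov and Karasev \cite{AAK} gave a subexponential construction (see also \cite{FPP}), and Frick et al.\ \cite{Fr} proved a superpolynomial lower bound.

The exact values known are
\[
N_1=3,\qquad N_2=6,\qquad N_3=11,\qquad N_4=16,\qquad N_5=24;
\]
see \cite{Wa} for $d=3$ and \cite{Lu,Ba} for $d=4$. In dimension five, Lutz found a $24$-vertex triangulation by computer. Guyer, Steinerberger and Yang \cite{GSY} obtained another as the antipodal quotient of the boundary of a simplicial $6$-polytope with $48$ vertices, and Chang \cite{Ch} proved their conjecture that $24$ is optimal. The first open case is therefore $d=6$. Here \cite{GSY} gives a $7$-polytope with $90$ vertices, so that $N_6\le45$, and Kolosov \cite{Ko} lowered the bound to $44$.

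\subsection{Main result}
We carry the geometric construction of \cite{GSY} to dimension six with considerably fewer vertices. Write $\Fib_0=0$, $\Fib_1=1,\dots$ for the Fibonacci numbers.

\begin{thm}[Main Result]\leavevmode
\begin{enumerate}
\item[(a)] $\RP^6$ has a PL triangulation with $36$ vertices.
\item[(b)] The boundary of some centrally symmetric simplicial $7$-polytope with $74$ vertices has as its antipodal quotient a $37$-vertex triangulation of $\RP^6$.
\item[(c)] $N_d\le 38\Fib_{d-5}+29\Fib_{d-6}-2$ for all $d\ge6$. In particular, $N_7\le 65$, $N_8\le103$ and $N_9\le170$.
\end{enumerate}
\end{thm}

All three parts come from one polytope $P\subset\R^7$ with $72$ vertices. Its symmetries reduce (a) to two linear relations among the vertices. Part (c) is of interest in low dimensions only, since \cite{AAK} is stronger for large $d$. We do not prove that $36$ is optimal. In \S3 we deduce from computer-assisted lemmas of Chang that $N_6\ge31$, so the range for $N_6$ is now
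\[
31\le N_6\le 36 .
\]

\section{Triangulations of $\RP^6$ and Beyond}

\subsection{Background}
We use \cite{Zi} for polytopes and \cite{RS} for PL topology. Let $\Sigma$ be a PL $d$-sphere with a simplicial involution $x\mapsto-x$, and suppose that
\begin{equation}\label{eq:star}
\text{no closed vertex star of $\Sigma$ contains a pair of vertices $y,-y$.}
\end{equation}
Then $\Sigma/\pm$ is a PL triangulation of the quotient space; see \cite[Proposition 8.1]{Wa} and \cite[Lemma 1.2]{VZ}. In all our examples the involution is conjugate to the antipodal map, so this space is $\RP^d$.

Call two vectors an \emph{acute} or \emph{obtuse} pair if their inner product is positive or negative, respectively. We use an observation from \cite[\S3.1]{GSY}: if the vertices of $\Sigma$ are labelled by nonzero vectors, compatibly with the involution, and every edge is an acute pair, then \eqref{eq:star} holds.

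Let $Q$ be a $7$-polytope with vertex set $W=-W$. A \emph{normal} of a set $S\subset W$ is a linear functional $\ell$ with $\ell\le1$ on $Q$ and $\ell=1$ on $S$. Thus $S$ has a normal exactly when it lies in a proper face.

Given an odd map $\delta\colon W\to\R^7$ and a small $\eps>0$, a \emph{$\delta$-perturbation} of $Q$ is a polytope $Q'=\conv\{w':w\in W\}$ with
\[
(-w)'=-w',\qquad |w'-w-\eps\delta(w)|\le\eps^2,
\]
and with the $w'$ otherwise generic. Then $Q'$ is simplicial, every $w'$ is a vertex, and we may assume that no facet is parallel to a given vector. We label $w'$ by $w$. As $\eps\to0$, the normals in $Q'$ of a set $S$ stay bounded, and each of their limits is a normal of $S$ in $Q$. In particular, every proper face of $Q'$ is labelled by a subset of a proper face of $Q$. Statements about perturbations are always meant for all sufficiently small $\eps$.

\subsection{A $36$-vertex triangulation of $\RP^6$}

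\subsection*{The vertices}
Let $\F_8=\F_2(\omega)$ with $\omega^3=\omega+1$, and let $\psi(x)=(-1)^{\operatorname{Tr}x}$. Thus $\psi=1$ on $\{0,\omega,\omega^2,\omega^4\}$ and $\psi=-1$ elsewhere. Note that $\psi(x+1)=-\psi(x)$, and that $\psi(1/x)=-\psi(x)$ for $x\ne0,1$. Index the standard basis $e_z$ of $\R^7$ by $z=1,\omega,\dots,\omega^6$. For distinct $a,b\in\F_8$ put
\begin{gather*}
u_a=\sum_z\psi(az)e_z,\qquad w_{\infty a}=u_a,\qquad w_{a\infty}=-u_a,\\
w_{ab}=\frac{u_a-u_b}{2}-3\psi\Big(\frac{a}{a+b}\Big)e_{1/(a+b)} .
\end{gather*}
For example, $w_{01}=(-2,0,0,1,0,1,1)$. This assigns a vector to each of the $72$ ordered pairs of distinct points of the projective line $\F_8\cup\{\infty\}$, and $w_{ba}=-w_{ab}$. Let $P$ be the convex hull of these vectors.

\begin{lemma}\label{lem:gram}
For distinct points $a,b,c,d$ of the projective line,
\[
\ip{w_{ab}}{w_{ab}}=7,\qquad \ip{w_{ab}}{w_{ac}}=-1,\qquad \ip{w_{ab}}{w_{cd}}=-3\psi(\lambda),
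\]
where $\lambda=\frac{(a+c)(b+d)}{(a+d)(b+c)}$ is the cross-ratio.
\end{lemma}

\begin{proof}
Reversing a pair inverts $\lambda$, so the formulas are compatible with $w_{ba}=-w_{ab}$. Orthogonality of characters gives $\ip{u_a}{u_a}=7$ and $\ip{u_a}{u_b}=-1$. It follows that $\ip{w_{ab}}{u_a}=1$ for finite $a,b$. For a third finite point $c$ it follows that $\ip{w_{ab}}{u_c}=-3\psi(\mu)$, where $\mu=(a+c)/(a+b)$. The cross-ratio of $a,b,\infty,c$ is $1+1/\mu$, and $\psi(1+1/\mu)=\psi(\mu)$. This settles all cases involving $\infty$.

Translations of the labels act on our vectors by sign changes of coordinates. Multiplications and squaring act by permutations of coordinates. So we may take $(a,b)=(0,1)$. The vectors $w_{0c}$ with $c\ne1$ are the six nontrivial cyclic shifts of $w_{01}$, and each has inner product $-1$ with $w_{01}$. Up to squaring and reversal, five pairs $(c,d)$ remain:
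\[
\begin{array}{c|ccccc}
(c,d)&(\omega,\omega^2)&(\omega,\omega^3)&(\omega,\omega^5)&(\omega,\omega^6)&(\omega^3,\omega^6)\\\hline
\ip{w_{01}}{w_{cd}}&-3&3&-3&-3&3\\
\lambda&\omega^2&\omega^3&\omega^4&\omega&\omega^5
\end{array}
\]
Each agrees with the formula.
\end{proof}

Thus all $72$ vectors are vertices of $P$, and no two are orthogonal. For fixed $a$, the eight vectors $w_{ab}$ span $\R^7$. The group $\mathrm{P\Gamma L}(2,8)$ preserves $\psi(\lambda)$, so it acts on $P$ by isometries. It is $3$-transitive on the labels, and squaring permutes the cross-ratios $\omega,\omega^2,\omega^4$ cyclically. Hence it is transitive on pairs of vertices with inner product $-3$.

\subsection*{Cyclic labels}
Choose $\eta\in\F_{64}$ of order $9$ with $\eta+\eta^{-1}=\omega$. For $\theta\in\F_{64}\setminus\F_8$, the map $x\mapsto(x+\theta)/(x+\theta^8)$ sends the projective line bijectively to the powers of $\eta$ and preserves cross-ratios. Give the point $\eta^{2a}$ the label $a\in\Z/9$. \emph{From now on all labels lie in $\Z/9$.} We have $\eta^{2a}+\eta^{2c}=\eta^{a+c}\omega^{L(a-c)}$, where
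\[
L(\pm1)=1,\qquad L(\pm2)=2,\qquad L(\pm3)=0,\qquad L(\pm4)=4
\]
are read modulo $7$. Let $\chi$ be the quadratic character modulo $7$, which equals $1$ on $\{1,2,4\}$. For distinct $0,b,x,y$, Lemma~\ref{lem:gram} becomes
\begin{equation}\label{eq:ip}
\ip{w_{0b}}{w_{xy}}=3\chi\big(g_b(y)-g_b(x)\big),\qquad g_b(x)=L(x)-L(x-b).
\end{equation}
Since $L(2x)=2L(x)$, the group $H$ of the $54$ invertible affine maps of $\Z/9$ acts by isometries. Every inner product below can be read from Lemma~\ref{lem:gram} and Table~\ref{tab:g}, after translating the labels if necessary.

\begin{table}[ht]
\centering
$\begin{array}{c|cccccccc}
x&1&2&3&4&5&6&7&8\\\hline
g_1&&1&5&4&0&3&2&6\\
g_2&0&&6&2&4&3&5&1\\
g_3&6&1&&3&2&0&5&4\\
g_4&1&0&6&&3&5&2&4\\
g_5&4&2&5&3&&6&0&1\\
g_6&4&5&0&2&3&&1&6\\
g_7&1&5&3&4&2&6&&0\\
g_8&6&2&3&0&4&5&1&
\end{array}$
\medskip
\caption{The values $g_b(x)$ modulo $7$.}\label{tab:g}
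\end{table}

\subsection*{Obtuse pairs}
Apart from antipodal pairs, an obtuse pair of vertices has inner product $-3$ or $-1$. We treat the two kinds in turn.

\begin{lemma}\label{lem:three}
If vertices $x,y$ of $P$ satisfy $\ip xy=-3$, then $x+y\in\frac32P$. In particular, they lie in no common proper face.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $w_{01}$ and $w_{25}$. We claim that
\begin{equation}\label{eq:three}
w_{01}+w_{25}=\tfrac12(w_{38}+w_{76})+\tfrac18(w_{13}+w_{60}+w_{57}+w_{82}).
\end{equation}
Indeed, both sides have inner products $4,0,2,-4,-2,-4,2,2$ with the spanning vectors $w_{01},\dots,w_{08}$. The coefficients on the right add up to $3/2$.
\end{proof}

\begin{lemma}\label{lem:bip}
For distinct labels $a,b,c$, put $n=(w_{ab}+w_{ac})/2$. The hyperplane $\ip n\cdot=3$ supports a facet $F(a;b,c)$ of $P$. This facet is a bipyramid over a $5$-simplex $\sigma$, with apexes $w_{ab},w_{ac}$, and
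\begin{equation}\label{eq:bip}
\sum_{w\in\sigma}w=3(w_{ab}+w_{ac})=6n .
\end{equation}
The apexes form the only obtuse pair among its vertices.
\end{lemma}

\begin{proof}
We have $\ip n{w_{ab}}=\ip n{w_{ac}}=\ip nn=3$. Any other vertex $w$ has inner product at most $3$ with each of $w_{ab},w_{ac}$. So $\ip nw\le3$, with equality exactly when both inner products equal $3$.

By symmetry take $(a,b,c)=(0,3,6)$. Table~\ref{tab:g} shows that equality holds for
\[
\sigma=\{w_{12},w_{24},w_{48},w_{87},w_{75},w_{51}\}.
\]
The Gram matrix of $\sigma$ is the circulant with first row $(7,1,3,3,3,1)$. Its eigenvalues are $18,2,2,6,6,8$, so these vectors are linearly independent. Their sum $s$ satisfies $|s-6n|^2=108-216+108=0$, which is \eqref{eq:bip}. Finally, $w_{ab}-w_{ac}$ is orthogonal to every vector of $\sigma$. So the segment between the apexes crosses the simplex transversally at its barycenter $n$.
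\end{proof}

The word \emph{bipyramid} will refer to one of the $504$ facets $\pm F(a;b,c)$. We call its pair of apexes the \emph{axis} and $\sigma$ the \emph{base}. The axes are precisely the pairs of vertices with inner product $-1$. The center $n$ is interior to the facet, so the axis and the base each have the single normal $\ip n\cdot/3$.

\begin{theorem}\label{thm:36}
Let $P'$ be any $\delta$-perturbation of $P$. Performing a bistellar flip at every axis that is an edge of $P'$ yields a PL $6$-sphere $\Sigma$ satisfying \eqref{eq:star}. Its antipodal quotient is a triangulation of $\RP^6$ with $36$ vertices.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:three}, every edge of $P'$ is an acute pair or an axis. Suppose that the axis $e$ of a bipyramid $F$ with base $\sigma$ is an edge. By uniqueness of the normal, any proper face of $P'$ containing $e$ or $\sigma$ has all its vertices in $F$. The link of $e$ is thus a $4$-sphere on at most the six vertices of $\sigma$, so it equals $\partial\sigma$.

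The simplex $\sigma$ is not a face of $P'$. If it were, its link would consist of the two apexes, and the $6$-sphere $\partial P'$ would properly contain the boundary of a $7$-simplex. We may therefore replace $e*\partial\sigma$ by $\partial e*\sigma$.

Every face removed or created by this flip lies in $F$ and contains $e$ or $\sigma$. Since $F$ contains no other axis or base, the flips do not interfere with each other. They occur in antipodal pairs, so they preserve the PL type of the sphere together with its involution. They remove all axes and introduce no obtuse pair. Hence every edge of $\Sigma$ is acute, and \eqref{eq:star} holds.
\end{proof}

Taking $\delta=0$ proves part (a) of the Main Result.

\subsection{A simplicial $7$-polytope with $74$ vertices}
To obtain a polytope we must remove the axes by moving points, without flips. For a bipyramid $F$ with center $n$, axis $e$ and base $\sigma$, define
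\[
\varphi_F(\delta)=\sum_{w\in\sigma}\ip n{\delta(w)}-3\sum_{w\in e}\ip n{\delta(w)} .
\]

\begin{lemma}\label{lem:phi}
Let the bipyramid $F$ be a facet of a centrally symmetric polytope $Q$. If $\varphi_F(\delta)>0$, then the axis of $F$ is not an edge of a $\delta$-perturbation of $Q$.
\end{lemma}

\begin{proof}
Otherwise there are normals $\ell$ of the axis along a sequence $\eps\to0$, and they tend to $\ip n\cdot/3$. By \eqref{eq:bip},
\[
0\ge\sum_{w\in\sigma}\ell(w')-3\sum_{w\in e}\ell(w')=\frac\eps3\varphi_F(\delta)+o(\eps),
\]
a contradiction.
\end{proof}

\subsection*{One more line}
Consider the three vectors $w_{a,a+3}+w_{a+3,a+6}+w_{a+6,a}$ for $a=0,1,2$. By row $g_3$ of Table~\ref{tab:g}, their squared norms and mutual inner products all equal $27$. They therefore coincide; call their common value $3v$. Translations fix $v$, and multiplication of the labels by $2$ sends $v$ to $-v$. From $\ip v{w_{03}}=3$ and $\ip v{w_{01}}=-1$ we get
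\[
\ip v{w_{xy}}=\begin{cases}\pm3&\text{if }y-x=\pm3,\\ \mp1&\text{if }y-x\equiv\pm1\pmod 3.\end{cases}
\]
Call the $18$ vertices with $\ip vw=\pm3$ \emph{polar}.

\begin{lemma}\label{lem:v}
If $w$ is a vertex of $P$ with $\ip vw<0$, then $\ell(v)<2/3$ for every normal $\ell$ of $w$.
\end{lemma}

\begin{proof}
If $w$ is polar, then $3v$ is the sum of $-w$ and two other vertices, so $\ell(v)\le1/3$. Otherwise, applying an element of $H$ that fixes $v$, we may assume $w=w_{01}$. We use $3v=w_{25}+w_{58}+w_{82}$. Both $w_{25}$ and $w_{58}$ have inner product $-3$ with $w$. By Lemma~\ref{lem:three}, $\ell\le1/2$ on each of them, and so $\ell(v)\le2/3$.

Suppose equality holds. Then $\ell(w_{01}+w_{25})=3/2$, and \eqref{eq:three} forces $\ell(w_{76})=1$. Apply $x\mapsto1-x$ to the labels in \eqref{eq:three} and negate. This gives the corresponding formula for $w_{01}+w_{58}$, which forces $\ell(w_{43})=1$. But $\ip{w_{76}}{w_{43}}=-3$, contradicting Lemma~\ref{lem:three}.
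\end{proof}

\subsection*{The perturbation}
For each nonpolar vertex define
\[
D(w_{xy})=w_{2x-y,\,2y-x}-w_{3x-2y,\,3y-2x}.
\]
This map is odd and commutes with $H$. The group $H\times\{\pm1\}$ has six orbits on the bipyramids, represented by $F(0;b,c)$ with
\[
(b,c)=(3,6),\ (3,1),\ (1,4),\ (1,8),\ (1,2),\ (3,2).
\]
We call $(b,c)$ the \emph{type} of the orbit. Type $(3,2)$ has $|\ip nv|=2$. Table~\ref{tab:types} describes the other five.

In the table, a cycle $(x_1\,x_2\cdots x_6)$ stands for the base $w_{x_1x_2},w_{x_2x_3},\dots,w_{x_6x_1}$, in this order. For example, in the last row $D(w_{38})=w_{74}-w_{20}$. Here $\ip n{w_{74}}=3$ and $\ip n{w_{20}}=(1-7)/2=-3$, which gives the entry $6$.

\begin{table}[ht]
\centering
$\begin{array}{c|c|c|c|c}
(b,c)&\ip nv&\text{base}&\ip n{D(w)}\text{ on the base}&\text{on }w_{0b},w_{0c}\\\hline
(3,6)&0&(1\,2\,4\,8\,7\,5)&6,\,6,\,6,\,6,\,6,\,6&*,\,*\\
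(3,1)&1&(2\,7\,6\,5\,4\,8)&2,\,1,\,2,\,4,\,3,\,*&*,\,5\\
(1,4)&-1&(2\,7\,8\,6\,3\,5)&4,\,3,\,0,\,*,\,1,\,*&0,\,1\\
(1,8)&0&(2\,3\,5\,7\,6\,4)&3,\,5,\,2,\,3,\,5,\,2&2,\,2\\
(1,2)&0&(3\,8\,6\,5\,7\,4)&6,\,4,\,6,\,1,\,*,\,0&1,\,6
\end{array}$
\medskip
\caption{Five types of bipyramid. Stars mark polar vertices.}\label{tab:types}
\end{table}

\begin{theorem}\label{thm:37}
For $t>3/2$ sufficiently close to $3/2$, the polytope $Q=\conv(P\cup\{\pm tv\})$ has a simplicial, centrally symmetric perturbation with $74$ vertices whose boundary satisfies \eqref{eq:star}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:v} and compactness, we can choose $t\in(3/2,2)$ so that $\ell(tv)<1$ for every normal $\ell$ of every vertex $w$ of $P$ with $\ip vw<0$. All $74$ points are vertices of $Q$: the functional $\ip v\cdot$ exposes $tv$, and $\ip w\cdot$ exposes $w$.

By the choice of $t$, no obtuse pair containing $\pm tv$ lies in a proper face of $Q$. Neither does the axis of a bipyramid of type $(3,2)$, since its only normal in $P$ takes the value $2t/3>1$ at one of $\pm tv$. The bipyramids of the other five types have $|\ip n{tv}|<3$ and remain facets of $Q$. By Lemma~\ref{lem:three}, their axes are the only obtuse pairs that lie in proper faces of $Q$.

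Put $\delta(\pm tv)=0$, let $\delta=D$ on the nonpolar vertices, and let
\[
\delta(w)=\tfrac53w-\tfrac73\ip vw\,v\qquad\text{for polar }w.
\]
This map is odd and commutes with $H$, so $\varphi_F(\delta)$ depends only on the type of $F$. At the starred entries of Table~\ref{tab:types}, $\ip n{\delta(w)}$ equals $5$ in the first and last rows and $-2$ in the second and third. The five values of $\varphi_F(\delta)$ are therefore
\[
36-30,\qquad 10-9,\qquad 4-3,\qquad 20-12,\qquad 22-21 .
\]
All are positive. By Lemma~\ref{lem:phi}, no edge of a $\delta$-perturbation of $Q$ is labelled by an obtuse pair. No two vertices of $Q$ are orthogonal, so all edges are acute and \eqref{eq:star} holds.
\end{proof}

This proves part (b) of the Main Result.

\subsection{Higher dimensions}
A \emph{hemisphere} of a centrally symmetric PL $d$-sphere $\Sigma$ is a subcomplex $B$ that is a PL $d$-ball with $B\cup-B=\Sigma$ and $B\cap-B=\partial B$. The next lemma is a version of the inductive step of Venturello and Zheng \cite{VZ}. We include a proof because their hypotheses are different.

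\begin{lemma}\label{lem:step}
Suppose that $\Sigma$ satisfies \eqref{eq:star}, has $2m$ vertices, and has a hemisphere $B$ with at least $k$ interior vertices. Then there is a PL $(d+1)$-sphere that satisfies \eqref{eq:star}, has $2(2m-k+2)$ vertices, and has a hemisphere with $m-k+2$ interior vertices.
\end{lemma}

\begin{proof}
Let $I$ be a set of $k$ interior vertices of $B$. Partition the vertices outside $I\cup-I$ as $A\cup-A$, and list $-A$ as $h_1,\dots,h_r$, where $r=m-k$. Let $\Sigma_i$ be the copy of $\Sigma$ in which $h_1,\dots,h_i$ are replaced by new vertices $\hat h_1,\dots,\hat h_i$. Let $B^\pm\subset\Sigma_r$ be the copies of $\pm B$. With two more new vertices $p,q$, form
\[
(p*B^+)\cup(p*q*\partial B^+)\cup(q*B^-).
\]
This is the cone from $q$ over the PL sphere $B^-\cup(p*\partial B^+)$, glued to the ball $p*B^+$ along the $d$-ball $p*\partial B^+$. So it is a PL $(d+1)$-ball with boundary $\Sigma_r$.

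For $i=r,\dots,1$, attach the cone with apex $h_i$ over the closed star of $\hat h_i$ in $\Sigma_i$. Each step gives a PL ball with boundary $\Sigma_{i-1}$. We end with a ball $C$ that has $r+2$ interior vertices and whose boundary $\Sigma$ is an induced subcomplex. Glue $C$ to an antipodal copy $-C$ along $\Sigma$. The result is a sphere with the stated numbers of vertices, and its involution is the antipodal suspension of that of $\Sigma$.

No vertex of this sphere is adjacent to its antipode. Suppose that $x$ is adjacent to both $y$ and $-y$; then $y$ is adjacent to both $x$ and $-x$. The interiors of $C$ and $-C$ are not joined by edges, so one of $x,y$ lies in $\Sigma$. By symmetry we may assume $y\in\Sigma$ and $x\in C$. The neighbors of $x$ in $\Sigma$ lie in the closed star of a vertex of $\Sigma$ if $x\in\Sigma$ or $x=\hat h_i$. They lie in $A\cup I$ if $x=p$, and in $A\cup-I$ if $x=q$. None of these sets contains an antipodal pair, a contradiction.
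\end{proof}

\begin{lemma}\label{lem:hemi}
The sphere $\Sigma$ of Theorem~\ref{thm:36} can be chosen to have a hemisphere with at least nine interior vertices.
\end{lemma}

\begin{proof}
Let $\delta=D$ on the nonpolar vertices and $\delta(w)=-3w$ on the polar ones. Take a $\delta$-perturbation $P'$ of $P$ with no facet parallel to $v$. The facets whose normals satisfy $\ell(v)>0$ generate a hemisphere $B$ of $\partial P'$, since they project homeomorphically onto the shadow of $P'$ along $v$.

We first show that the nine vertices $w_{a,a+3}$ are interior to $B$. We have
\begin{equation}\label{eq:vert}
\tfrac43v=w_{03}-\tfrac13(w_{12}+w_{48}+w_{75}),
\end{equation}
because $w_{03}-\frac43v$ and $\frac13(w_{12}+w_{48}+w_{75})$ have squared norms and inner product all equal to $13/3$. Let $\ell$ be the normal of a facet of $P'$ containing $w_{03}$. Then $\ell(w_{03})=1+3\eps+O(\eps^2)$. For nonpolar $w$, the vector $D(w)$ is a difference of two vertices, so $\ell(w)\le1+2\eps+O(\eps^2)$. Now \eqref{eq:vert} gives $\ell(v)>0$. The same argument applies to the translates of $w_{03}$.

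It remains to show that each flip in Theorem~\ref{thm:36} takes place within $B$ or within $-B$. The flips then turn $B$ into a hemisphere of $\Sigma$ with the same interior vertices. So suppose that an axis is an edge of $P'$. We must show that $\ell(v)$ has the same sign on the six facets around it.

If $\ip nv\ne0$ this is clear, since their normals tend to $\ip n\cdot/3$. Types $(3,6)$ and $(1,8)$ do not occur, by Lemma~\ref{lem:phi}: Table~\ref{tab:types} gives $\varphi_F(\delta)=90$ and $8$ for them. This leaves type $(1,2)$, and by symmetry it suffices to treat $F(0;1,2)$.

Five of the six facets contain $w_{74}=-w_{47}$ and hence lie in $-B$. For the sixth, translate \eqref{eq:vert} by $4$ and eliminate $w_{74}$ using \eqref{eq:bip}:
\[
\tfrac43v=\tfrac13(w_{65}+w_{38}+w_{02})+(w_{38}+w_{86}+w_{65}+w_{57}+w_{43})-3(w_{01}+w_{02}).
\]
The coefficients on the right sum to zero. Each vector $w$ on the right is a vertex of the sixth facet, so the normal of that facet satisfies $\ell(w)=1-\frac\eps3\ip n{D(w)}+o(\eps)$. By Table~\ref{tab:types},
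\[
\tfrac43\ell(v)=-\tfrac\eps3(6+17-21)+o(\eps)<0 .
\]
So this facet also lies in $-B$.
\end{proof}

Iterating Lemma~\ref{lem:step} from $(m,k)=(36,9)$ gives $(65,29)$, $(103,38)$, $(170,67)$, and so on. The vertex numbers satisfy $m_{d+1}=m_d+m_{d-1}+2$ with $m_6=36$ and $m_7=65$. Solving this recurrence proves part (c) of the Main Result.

\section{Remarks and Future Directions}

\subsection{The polytope $P$}
The $48$ points of \cite{GSY} were found by numerical optimization. Our points instead form one orbit in a $7$-dimensional representation of $\mathrm{PSL}(2,8)=\mathrm{SL}(2,8)$. Line systems attached to the groups $\mathrm{SL}(2,q)$ have been studied before, for instance in \cite{Ga}, and we make no claim that this point set is new.

The extra line in Theorem~\ref{thm:37} is needed for our method, because $\sum_F\varphi_F(\delta)=0$ for every $\delta$. To see this, write the sum over all bipyramids as $\sum_w\ip{z_w}{\delta(w)}$. The vector $z_w$ is fixed by the stabilizer of $w$. This stabilizer contains a conjugate of the cyclic shift of coordinates, so $z_w$ is a multiple of $w$. Each vertex lies in $42$ bases and $14$ axes, whence $\ip{z_w}w=3(42-3\cdot14)=0$. Thus Lemma~\ref{lem:phi} can never remove all $504$ axes at once.

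\subsection{A lower bound}
The recurrence in \cite[\S2]{Ch} gives $N_6\ge30$. Chang's method yields one more vertex. We use $\F_2$ coefficients and the following results from \cite{Ch}, in which $K$ is a finite complex and $\alpha\in H^1(K)$.
\begin{enumerate}
\item[(i)] If $\alpha^r\ne0$ with $r\ge2$, then $\alpha^{r-1}$ is nonzero on the induced subcomplex obtained by deleting the vertices of any face (Lemma 2.2).
\item[(ii)] A triangulation of $\RP^d$ with fewer than $2^d+d$ vertices has two disjoint facets (Lemma 2.3).
\item[(iii)] If $\alpha^4\neq0$ and $K$ has at most $16$ vertices, then $K$ is a certain $4$-dimensional complex $E$ whose only nonzero $4$-cycle is the sum of all facets. In the double cover of $E$ defined by $\alpha$, there are no seven vertex sets, each free of antipodal pairs, such that every facet lies in one of them (Lemma 3.1, Corollary 3.2 and Lemma 3.4; these are computer-assisted).
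\end{enumerate}

\begin{proposition}
$N_6\ge31$.
\end{proposition}

\begin{proof}
Suppose that $K$ triangulates $\RP^6$ with at most $30$ vertices, and let $\alpha$ generate $H^1(K)$. By (ii) there are disjoint facets $A$ and $C$. By (i), deleting $A$ leaves a complex $J$ with a $5$-cycle $z$ on which $\alpha^5$ is nonzero. By (i) and (iii), deleting $C$ as well leaves $E$.

Let $C^+$ and $C^-$ be the two lifts of $C$ to the double cover of $J$. No edge joins them, and $E$ has no $5$-simplices. So every lift of a simplex of $z$ meets exactly one of $C^+,C^-$. Let $c^\pm$ be the sum of the lifts meeting $C^\pm$. Then $\partial c^+=\partial c^-$. This chain is invariant and avoids $C^+\cup C^-$, so it is the full preimage of a $4$-cycle $y$ of $E$.

The connecting map of the transfer sequence sends $[z]$ to $[y]$ and is the cap product with $\alpha$. Hence $y\ne0$, and $y$ is the sum of all facets of $E$. Every lifted facet of $E$ therefore lies in the link of one of the seven vertices of $C^+$. These links contain no antipodal pairs, contradicting (iii).
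\end{proof}

\subsection{Future Directions}
Two gaps remain in dimension six. The first is between the bounds $31$ and $36$, and the second is between parts (a) and (b) of the Main Result.

\begin{question}
Is $N_6=36$?
\end{question}

\begin{question}
Is there a centrally symmetric simplicial $7$-polytope with at most $72$ vertices whose boundary satisfies \eqref{eq:star}?
\end{question}

Our triangulation of $\RP^7$ is built from that of $\RP^6$ by a general procedure, and we see no reason for $65$ to be optimal. A suitable line system in $\R^8$ might do much better.

\begin{thebibliography}{GSY26}

\bibitem[AAK22]{AAK} K.~Adiprasito, S.~Avvakumov and R.~Karasev, \emph{A subexponential size triangulation of $\RP^n$}, Combinatorica \textbf{42} (2022), 1--8.

\bibitem[AM91]{AM} P.~Arnoux and A.~Marin, \emph{The K\"uhnel triangulation of the complex projective plane from the view point of complex crystallography, II}, Mem. Fac. Sci. Kyushu Univ. Ser. A \textbf{45} (1991), 167--244.

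\bibitem[Bal17]{Ba} S.~Balagopalan, \emph{On a vertex-minimal triangulation of $\RP^4$}, Electron. J. Combin. \textbf{24} (2017), P1.52.

\bibitem[Cha26]{Ch} X.~Chang, \emph{The minimum number of vertices of a triangulation of $\RP^5$}, arXiv:2610.25171.

\bibitem[FPP21]{FPP} P.~Frankl, J.~Pach and D.~P\'alv\"olgyi, \emph{Exchange properties of finite set-systems}, arXiv:2103.14358.

\bibitem[Fri26]{Fr} F.~Frick et al., preprint, 2026; cited from \cite[Remark 3.2]{GSY}.

\bibitem[Gan20]{Ga} M.~Ganzhinov, \emph{Infinite families of optimal systems of biangular lines related to representations of $\mathrm{SL}(2,\F_q)$}, arXiv:2012.02718.

\bibitem[GSY26]{GSY} D.~Guyer, S.~Steinerberger and Y.~Yang, \emph{An efficient triangulation of $\RP^5$}, arXiv:2603.07808.

\bibitem[Kol26]{Ko} Kolosov, a $44$-vertex triangulation of $\RP^6$, 2026; cited from \cite[Remark 3.1]{GSY}.

\bibitem[K\"uh87]{Ku} W.~K\"uhnel, \emph{Minimal triangulations of Kummer varieties}, Abh. Math. Sem. Univ. Hamburg \textbf{57} (1987), 7--20.

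\bibitem[Lut99]{Lu} F.~H.~Lutz, \emph{Triangulated manifolds with few vertices and vertex-transitive group actions}, Dissertation, TU Berlin, 1999.

\bibitem[RS82]{RS} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1982.

\bibitem[VZ21]{VZ} L.~Venturello and H.~Zheng, \emph{A new family of triangulations of $\RP^d$}, Combinatorica \textbf{41} (2021); arXiv:1910.07433.

\bibitem[Wal70]{Wa} D.~W.~Walkup, \emph{The lower bound conjecture for $3$- and $4$-manifolds}, Acta Math. \textbf{125} (1970), 75--107.

\bibitem[Zie95]{Zi} G.~M.~Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
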